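# One cut lemma proves the First-Fit dichotomy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Milans–Wigal dichotomy theorem for First-Fit chain partitions. The known proof of its upper bound combines two separately proved theorems: the Kierstead–Smith bound for ladder-free posets, and a bound for series compositions. We replace both proofs by applications of one elementary lemma on restricting a First-Fit partition to a down-set. No outside result is assumed.

## 1. Introduction

Posets are finite, subposets are induced, and $\lg=\log_2$. A poset is *$Q$-free* if it has no subposet isomorphic to $Q$. *First-Fit* receives the points of a poset one at a time and puts each into the first chain that can take it, opening a new chain when necessary. Let $\mathrm{FF}(w,Q)$ be the largest number of chains it can use on a $Q$-free poset of width $w$.

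The *ladder* $L_m$ consists of two chains $x_1<\dots<x_m$ and $y_1<\dots<y_m$, where $x_i<y_j$ if $i\le j$, and $x_i,y_j$ are incomparable otherwise. It is isomorphic to its dual. A poset is *ladder-like* if it can be partitioned into two possibly empty chains $X,Y$ with no point of $Y$ below a point of $X$. The *series composition* $Q_1\oplus\dots\oplus Q_k$ places all of $Q_i$ below all of $Q_j$ whenever $i<j$. Let $\mathcal Q$ be the family of series compositions of ladder-like posets.

**Theorem 1 (Dichotomy).** *Let $Q$ be an $n$-element poset of width $2$, and let $w\ge1$.*

1. *If $Q\in\mathcal Q$, then $\mathrm{FF}(w,Q)\le 2^{9n(\lg w)^2}$.*
2. *If $Q\notin\mathcal Q$, then $\mathrm{FF}(w,Q)\ge 2^w-1$.*

### Previous work

Bosek, Krawczyk and Matecki [2] proved that $\mathrm{FF}(w,Q)$ is finite for every $Q$ of width $2$. Theorem 1, with $O(n)$ in place of $9n$, is due to Milans and Wigal [4, Theorem 8]. Theirs is the only proof I know of. Its upper bound rests on two results.

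* **The ladder theorem** of Kierstead and Smith [3] states that $\mathrm{FF}(w,L_m)\le w^{2.5\lg(2w)+2\lg m}$. Bosek, Kierstead, Krawczyk, Matecki and Smith [1, Section 5] give a shortened proof, which extracts monotone chains using the theorems of Dilworth and Erdős–Szekeres.
* **The series theorem** [4, Theorem 5] states that $\mathrm{FF}(w,Q_1\oplus Q_2)\le stw^2+(s+t)w$ whenever $\mathrm{FF}(w,Q_1)<s$ and $\mathrm{FF}(w,Q_2)<t$. Its proof uses two rank functions, a Dilworth coloring, and a count of four-coordinate signatures.

### What is new

The cut lemma (Lemma 3) does the main work of both theorems. Write $\Gamma(P)$ for the worst-case number of chains that First-Fit uses on $P$. The lemma has two immediate consequences.

* For every poset $P$ and every down-set $D$,
$$\Gamma(P)+1\le(\Gamma(D)+1)(\Gamma(P\setminus D)+1).$$
This inequality involves neither the width nor a forbidden poset. It replaces the series theorem.
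* In an $L_m$-free poset of width $w$, a convex set $J$ meets at most $(mw)^2\,\Gamma(J)$ of First-Fit's chains. This reduces the ladder theorem to a covering argument, and slightly improves its exponent to $2\lg(mw)+3$.

Dilworth's theorem, the Erdős–Szekeres theorem and the signatures are no longer needed.

Several ideas are borrowed. From [3, 1] I take the construction of a ladder from an ascending chain and its witnesses, and the use of points incomparable to half of a maximum antichain in the last chains. Observation 2 extends an argument used for descending chains in [4]. The lower bound uses the reservoirs of [4], here built from identical blocks and verified more briefly.

## 2. Cutting a wall

A *wall* in $P$ is a sequence $(C_1,\dots,C_N)$ of disjoint nonempty chains such that, for $i<j$, every $z\in C_j$ is incomparable to some point of $C_i$. Such a point is a *witness* for $z$. The chains need not cover $P$, so every subsequence of a wall is a wall.

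First-Fit always outputs a wall. Conversely, presenting the chains of a wall first, in order, forces First-Fit to use at least $N$ chains. Thus $\Gamma(P)$ is the maximum length of a wall in $P$, with $\Gamma(\varnothing)=0$.

The *trace* of a wall on a set $S$ is the sequence of the nonempty sets $C_i\cap S$. A sequence *splits into $h$ walls* if it can be partitioned into $h$ subsequences that are walls. A *down-set* is a set closed downwards, an *up-set* is a set closed upwards, and a *convex* set is the intersection of a down-set and an up-set.

A poset whose longest chain has $h$ points can be partitioned into $h$ antichains, by repeatedly removing all minimal points. So if its width is at most $w$, it has at most $hw$ points.

**Observation 2.** *Suppose that all chains of a wall $(C_i)$ meet a down-set $D$, and let $x_i=\max(C_i\cap D)$. If there are no $i<j$ with $x_i<x_j$, then the trace on $D$ is a wall.*

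*Proof.* Let $i<j$ and $z\in C_j\cap D$, and let $c\in C_i$ be a witness for $z$. If $c\notin D$, then $x_i<c$, and $x_i$ is also a witness: $z<x_i$ would give $z<c$, and $x_i<z$ would give $x_i<x_j$. ∎

**Lemma 3 (Cut lemma).** *Let $D$ be a down-set of $P$, and let $U=P\setminus D$. The trace on $D$ of any wall in $P$ splits into $h$ walls, where*

* (a) *$h\le\Gamma(U)+1$, and*
* (b) *$h\le mw$ if $P$ is $L_m$-free and has width at most $w$.*

*Proof.* Discard the chains that miss $D$. We may assume that some remain. Let $x_i=\max(C_i\cap D)$, and partially order the indices by
$$i\prec j\iff i<j\ \text{ and }\ x_i<x_j.$$
Let $h$ be the size of a longest $\prec$-chain, and partition the indices into $h$ antichains of $\prec$. By Observation 2, this splits the trace into $h$ walls.

To bound $h$, keep only the indices of a longest $\prec$-chain and renumber them, so that $x_1<\dots<x_h$. For $i<h$, let $c\in C_i$ be a witness for $x_{i+1}$. Then $c\not\le x_i$, so $c\in U$. Hence $y_i=\min(C_i\cap U)$ exists and $x_i<y_i\le c$. In particular $x_{i+1}\not<y_i$. Therefore
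$$x_j<y_i\iff j\le i\qquad(1\le i,j<h).\tag{1}$$
It follows that there are no $i<j$ with $y_j<y_i$, since this would give $x_j<y_i$.

By the dual of Observation 2, the trace of $(C_1,\dots,C_{h-1})$ on the up-set $U$ is a wall. This proves (a).

If $m$ of the points $y_i$ form a chain, they increase with the index. None of them lies below a point of $D$, so by (1) they form a copy of $L_m$ with the corresponding points $x_i$. Under the hypotheses of (b), we therefore have $h-1\le(m-1)w$, and so $h\le mw$. ∎

**Corollary 4.** *If $D$ is a down-set of $P$ and $U=P\setminus D$, then $\Gamma(P)+1\le(\Gamma(D)+1)(\Gamma(U)+1)$.*

*Proof.* By (a), at most $(\Gamma(U)+1)\Gamma(D)$ chains of a wall meet $D$. The others form a wall in $U$, so there are at most $\Gamma(U)$ of them. ∎

**Corollary 5.** *If $P$ is $L_m$-free and has width at most $w$, then a convex set $J$ meets at most $(mw)^2\,\Gamma(J)$ chains of any wall in $P$.*

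*Proof.* Write $J=D\cap V$, with $D$ a down-set and $V$ an up-set. Apply (b) to $D$. Then apply the dual of (b) to $V$ and each resulting wall. This splits the trace on $J$ into at most $(mw)^2$ walls in $J$. ∎

## 3. The upper bound

**Proposition 6.** *If $w\ge2$ and $P$ is $L_m$-free of width at most $w$, then $\Gamma(P)+1\le w^{2\lg(mw)+3}$.*

*Proof.* Let $f(w)$ be the supremum of $\Gamma$ over $L_m$-free posets of width at most $w$. Then $f$ is nondecreasing and $f(1)=1$. Let $w\ge2$, and assume inductively that $f(w-1)$ is finite. We claim that
$$f(w)\le f(w-1)+1+2w\,(mw)^2f(\lfloor w/2\rfloor).\tag{2}$$

Take a wall in $P$ with more than $f(w-1)$ chains. The union of its last $f(w-1)+1$ chains contains an antichain $A$ of size $w$. Call the other chains *early*. Since $A$ is a maximal antichain, $P\setminus A$ is partitioned into the down-set $D$ of points below some point of $A$ and the up-set $U$ of points above some point of $A$. Call a point of $P\setminus A$ *good* if it is incomparable to at least $w/2$ points of $A$.

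*Every early chain $C$ contains a good point.* Each $a\in A$ has a witness $c\in C$. If $c\in D$, then $x=\max(C\cap D)$ is also a witness: $x<a$ would give $c<a$, and $x>a$ would put $x$ in $U$. Dually, if $c\in U$, then $\min(C\cap U)$ is a witness. So at most two points of $C$ supply witnesses for all of $A$, and one of them is good.

*The good points are covered by at most $2w$ convex sets of width at most $w/2$.* Among the good points of $U$, at most $w$ are maximal. For each such point $v$, take the convex set
$$J_v=\{z\in U: z\le v\}.$$
These sets cover the good points of $U$. If $a\in A$ is incomparable to $v$, then it is incomparable to every $z\in J_v$: $a<z$ would give $a<v$, and $z<a$ would put $z$ in $D$. Thus every antichain in $J_v$ can be extended by at least $w/2$ points of $A$, and $J_v$ has width at most $w/2$. The good points of $D$ are covered dually.

Every early chain meets one of these convex sets. By Corollary 5, each set meets at most $(mw)^2f(\lfloor w/2\rfloor)$ chains. This proves (2).

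Put $T=2m^2w^3f(\lfloor w/2\rfloor)$, and note that $T\ge w+1$. Summing (2) over the widths $2,\dots,w$ gives
$$f(w)+1\le w+1+(w-1)T\le 2m^2w^4f(\lfloor w/2\rfloor).$$
The function $g(w)=w^{2\lg(mw)+3}$ is increasing on $[1,\infty)$ and satisfies $g(1)=1$ and $g(w)=2m^2w^4g(w/2)$. By induction, $f(w)+1\le g(w)$ for all $w\ge2$. ∎

**Proof of Theorem 1(1).** First, an $r$-element ladder-like poset $X\cup Y$ embeds in $L_r$. The sets $\{x\in X:x<y\}$ are initial segments of $X$ that grow with $y\in Y$. So the increasing lists $X$ and $Y$ can be merged into one list in which $x\in X$ precedes $y\in Y$ exactly when $x<y$. Send the $i$th entry to $x_i$ if it lies in $X$, and to $y_i$ if it lies in $Y$.

The case $w=1$ is trivial, so let $w\ge2$. Write $Q=Q_1\oplus\dots\oplus Q_k$, where $Q_j$ is ladder-like with $n_j\ge1$ points. Let $P$ be $Q$-free of width $w$. Define the *level* of $z\in P$ to be the least $j\ge1$ such that $\{u\in P:u<z\}$ is $(Q_1\oplus\dots\oplus Q_j)$-free. Let $P_j$ be the set of points of level $j$. The sets $P_1,\dots,P_k$ partition $P$. Levels do not decrease upwards, so $P_j$ is a down-set of $P_j\cup\dots\cup P_k$.

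Each $P_j$ is $L_{n_j+2}$-free. Indeed, suppose it contains this ladder, with least point $u$ and greatest point $v$. The middle $n_j$ pairs $x_i,y_i$ contain a copy of $Q_j$ strictly between $u$ and $v$. Below $u$ lies a copy of $Q_1\oplus\dots\oplus Q_{j-1}$, which is empty if $j=1$. Hence a copy of $Q_1\oplus\dots\oplus Q_j$ lies below $v$, contradicting $v\in P_j$.

Apply Corollary 4 repeatedly, and then Proposition 6. Since $\lg(n_j+2)\le2n_j$ and $k\le n$,
$$\Gamma(P)+1\le\prod_{j=1}^k\bigl(\Gamma(P_j)+1\bigr)\le\prod_{j=1}^k w^{2\lg w+2\lg(n_j+2)+3}\le w^{2k\lg w+7n}\le 2^{9n(\lg w)^2}.\qquad ∎$$

## 4. The lower bound

**Proof of Theorem 1(2).** It suffices to construct posets $R_w$ of width $w$, with walls of length $2^w-1$, such that every subposet of $R_w$ of width at most $2$ lies in $\mathcal Q$.

Let $R_1$ be a single point. Given $R_w$ and its wall of length $N=2^w-1$, form $R_{w+1}$ from copies $S_0>S_1>\dots>S_N$ of $R_w$ in series, together with a chain $z_0>z_1>\dots>z_N$. Put $z_i$ above all of $S_j$ if $j>i$, and make it incomparable to all of $S_j$ otherwise. An antichain meets at most one copy and contains at most one $z_i$, and $z_0$ is incomparable to all of $S_0$. So the width is $w+1$.

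*The wall.* Color some of the points as follows.

* Give $z_i$ color $i$.
* In $S_i$, for $i\ge1$, give the first $i$ chains of its wall the colors $0,\dots,i-1$.
* In $S_0$, give the chains of its wall the colors $N+1,\dots,2N$.

Each color class is a chain, because a color $i\le N$ occurs only at $z_i$ and on one chain in each copy below $z_i$. For $i\ge1$, the point $z_i$ and the colored points of $S_i$ have witnesses of all smaller colors in $S_i$. The colored points of $S_0$ have them in $S_0\cup\{z_0,\dots,z_N\}$. So the color classes form a wall of length $2N+1=2^{w+1}-1$.

*The subposets.* Suppose that $F$ is a smallest subposet of $R_{w+1}$ that has width at most $2$ and is not in $\mathcal Q$. If every $F\cap S_j$ were a chain, their union would be a chain and $F$ would be ladder-like. So some $F\cap S_j$ contains an incomparable pair.

Every point outside $S_j$ is below all of $S_j$, above all of it, or incomparable to all of it. For a point of $F$, the third option would create a three-point antichain. Hence
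$$F=F^-\oplus(F\cap S_j)\oplus F^+$$
for some possibly empty $F^-$ and $F^+$. The middle part lies in $\mathcal Q$ by induction on $w$, and the outer parts do by the minimality of $F$. So $F\in\mathcal Q$, a contradiction. ∎
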